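\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\io}{\int_\Omega}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cB}{\mathcal B_h}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\he}{\hat e}

\title{Energy stability, convergence and error estimates of a fully discrete
scheme for a chemotaxis-consumption model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a finite volume scheme for the chemotaxis-consumption model
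\[
\partial_tu-\Delta u=-\nabla\cdot(u\nabla v),\qquad \partial_tv-\Delta v=-u^sv\qquad(s\ge1)
\]
on unstructured meshes of a convex domain of any dimension. For every mesh size $h$ and time
step $k$, the scheme is solvable, conserves the cells, keeps $u$ and $v$ positive and
dissipates the energy of the model. It converges, along subsequences, to a weak solution as
$(h,k)\to0$, also in polytopes. This answers a question of Guill\'en-Gonz\'alez and Corr\^ea
Vianna Filho. For a smooth boundary and smooth positive data of any size we prove the error
bound $C(h+k)$, uniformly for all times and with no relation between $h$ and $k$. The main idea
is to treat $q=\nabla v$ as an independent unknown and to diffuse $q$ and $v$ with the same
matrix. The convexity of $(q,v)\mapsto|q|^2/v$ then replaces the Bochner identity, which is not
available on a general mesh.
\end{abstract}

\section{Introduction}

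Many bacteria swim up the gradient of a substance which they themselves deplete. Models of this
behavior go back to Keller and Segel \cite{KS}. Let $\Omega\subset\R^N$, $N\ge2$, be a bounded
convex domain with boundary $\Gamma$ and outer normal $\nu$. We assume that $\Omega$ is either
\begin{center}
(P) a polytope,\qquad or\qquad (S) of class $C^\infty$.
\end{center}
The cell density $u$ and the signal concentration $v$ solve, for a given $s\ge1$,
\begin{equation}\label{P}
\left\{\begin{array}{l}
\partial_tu-\Delta u=-\nabla\cdot(u\nabla v),\qquad \partial_tv-\Delta v=-u^sv,\\
\partial_\nu u|_\Gamma=\partial_\nu v|_\Gamma=0,\qquad u(0)=u_0,\quad v(0)=v_0.
\end{array}\right.
\end{equation}
Regular solutions conserve $\io u$, satisfy $u\ge0$ and $0\le v\le M:=\|v_0\|_{L^\infty(\Omega)}$,
and dissipate the energy
\begin{equation}\label{E}
E(u,v)=\io\Big(F(u)+\frac{|\nabla v|^2}{2v}\Big),\qquad
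F(r)=\begin{cases}r\log r-r+1,&s=1,\\ r^s/(s-1),&s>1.\end{cases}
\end{equation}
Throughout the paper, $u_0$ and $v_0$ are nonnegative and not identically zero, with
$F(u_0)\in L^1(\Omega)$ and $v_0\in H^1(\Omega)\cap L^\infty(\Omega)$.

We first recall the theory. For $s=1$, energies of the type \eqref{E} were found in
\cite{DLM,Wi}. Bounded solutions exist when $v_0$ is small \cite{Tao}, and for large data in
$3$D there are weak solutions which eventually become smooth \cite{TW}. Weak solutions for all
$s\ge1$ were obtained in \cite{CG}. Very recently, Shi, Wang and Yang \cite{SWY} proved that for
$s=1$ classical solutions are global in smooth domains of any dimension, with bounds on each
finite time interval.

The numerical theory is less complete. Structure preserving schemes are well developed for
models in which the signal is produced \cite{DWZ,Fi,GRR}, but their energies are of a different
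kind. For consumption with $s=1$, finite element error estimates are proved in \cite{DRRV} under
the assumption that a regular solution exists. Guill\'en-Gonz\'alez and Tierra \cite{GT} designed
conservative and approximately positive finite element schemes, one of which dissipates an
energy in $1$D. Guill\'en-Gonz\'alez and Corr\^ea Vianna Filho \cite{GC} discretized in time
only, using the variable $\sqrt{v+\alpha^2}$ and a truncation of $u$, and proved convergence of
a subsequence to a weak solution in $3$D. This was extended to chemotaxis-fluid models in
\cite{BGP}. The problem left open in the conclusion of \cite{GC} is to find a \emph{fully
discrete} scheme which is at once conservative, energy stable, positivity preserving and
convergent. To our knowledge no such scheme was known in two or more dimensions. Here we give one.

There are two obstacles. The usual proof that diffusion decreases $\io|\nabla v|^2/v$ relies on
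the Bochner identity, which has no counterpart on an unstructured mesh. In addition, the
chemotaxis and consumption terms must cancel exactly, and this has to be reconciled with
positivity. To remove the first obstacle we differentiate the $v$-equation and consider
\begin{equation}\label{Pq}
\left\{\begin{array}{l}
\partial_tu-\Delta u=-\nabla\cdot(uq),\qquad \partial_tv-\Delta v=-u^sv,\qquad
\partial_tq-\Delta q=-u^sq-v\nabla u^s,\\
\partial_\nu u|_\Gamma=\partial_\nu v|_\Gamma=0,\qquad q\cdot\nu|_\Gamma=0,\qquad
(\partial_\nu q)_{\rm tan}|_\Gamma=-Sq.
\end{array}\right.
\end{equation}
Here $S=\nabla_\Gamma\nu$ is the shape operator, extended by $S\nu=0$. It is symmetric and
nonnegative, and $S=0$ in case (P). The key observation is that \eqref{Pq} dissipates
$\io(F(u)+|q|^2/2v)$ \emph{whether or not $q=\nabla v$}. One only needs that $v$ and the
components of $q$ are diffused by the same operator and that $|q|^2/v$ is convex, and both facts
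survive discretization.

The convexity of $|q|^2/v$ is classical in the study of the Fisher information. Gradients have
also been taken as unknowns before: $\nabla v$ in \cite{DRRV,GRR}, $\nabla\sqrt v$ in \cite{GT},
and a density gradient in \cite{NV} for capillary fluids. It is the combination of these two
ideas in \eqref{Pq} that gives the discrete energy law.

We use the meshes of \cite{EGH}. The domain is divided into finitely many open convex cells $K$
with centers $x_K$ such that, for a fixed $\zeta>0$,
\begin{enumerate}[(M1)]
\item $B(x_K,\zeta h)\subset K\subset B(x_K,h)$;
\item each interior face $\sigma=K|L$ is orthogonal to $x_L-x_K$.
\end{enumerate}
Voronoi meshes of quasi-uniform point sets are examples. For $\sigma=K|L$ we put
$d_\sigma=|x_L-x_K|$, $\nu_{KL}=(x_L-x_K)/d_\sigma$, $a_\sigma=|\sigma|/d_\sigma$ and
$\bar\varphi=(\varphi_K+\varphi_L)/2$. In case (P), a boundary face $\sigma$ of $K$ is the part
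of $\partial K$ in one facet of $\Omega$. Then $\nu_\sigma$ is the normal of that facet,
$d_\sigma$ is the distance from $x_K$ to its hyperplane, and $S_\sigma=0$. In case (S), the
boundary face is $\sigma=\partial K\cap\Gamma$. Then we take a point $y_\sigma\in\Gamma$ closest
to $x_K$ and put $d_\sigma=|y_\sigma-x_K|$, $\nu_\sigma=\nu(y_\sigma)$, $S_\sigma=S(y_\sigma)$.

The second obstacle is removed by using one and the same mobility in the chemotaxis term and in
$\nabla u^s=u\nabla F'(u)$. We take
\[
\mu(a,b)=\min(a,b)\Big(\frac{\min(a,b)}{\max(a,b)}\Big)^{(s/2-1)_+},\qquad
\mu_\sigma=\mu(u_K,u_L),
\]
so that $\mu=\min$ when $s\le2$. For functions which are constant on each cell we define
\begin{align*}
(\Delta_h\varphi)_K&=\frac1{|K|}\sum_{\sigma=K|L}a_\sigma(\varphi_L-\varphi_K),&
\dv_h(u,q)_K&=\frac1{|K|}\sum_{\sigma=K|L}|\sigma|\,\mu_\sigma\,\bar q\cdot\nu_{KL},\\
(\cB q)_K&=\frac1{|K|}\sum_{\sigma\subset\partial K\cap\Gamma}|\sigma|
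\Big(\frac{\nu_\sigma\otimes\nu_\sigma}{d_\sigma}+S_\sigma\Big)q_K,&
G(u)_K&=\frac1{2|K|}\sum_{\sigma=K|L}|\sigma|\,\mu_\sigma\big(F'(u_L)-F'(u_K)\big)\nu_{KL}.
\end{align*}
Terms containing $\mu_\sigma$ are set to zero when $u_Ku_L=0$. Let $t_n=nk$ and
$\delta_t\varphi^n=(\varphi^n-\varphi^{n-1})/k$. The scheme is as follows.

\medskip
\noindent{\bf Initialization:} $u^0$, $v^0$ and $q^0$ are the cell averages of $u_0$, $v_0$ and
$\nabla v_0$.

\noindent{\bf Step $n$:} Given $(u^{n-1},v^{n-1},q^{n-1})$, find $(u^n,v^n,q^n)$ with $u^n\ge0$ and
\begin{equation}\label{FV}
\left\{\begin{array}{l}
\delta_tu^n-\Delta_hu^n+\dv_h(u^n,q^n)=0,\\[2pt]
\delta_tv^n-\Delta_hv^n+(u^n)^sv^n=0,\\[2pt]
\delta_tq^n-\Delta_hq^n+\cB q^n+(u^n)^sq^n+v^nG(u^n)=0.
\end{array}\right.
\end{equation}

The scheme has no truncation, regularization or stabilization parameter. We write
$(u_h,v_h,q_h)$ for the function equal to $(u^n,v^n,q^n)$ on $(t_{n-1},t_n]$. Our main results are
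the following.

\begin{theorem}[Structure]\label{T1}
For every mesh, every $k>0$ and every $n\ge1$, problem \eqref{FV} has a solution. Every solution
satisfies
\[
\io u^n=\io u_0,\qquad u^n>0,\qquad 0<v^n\le M.
\]
Moreover, the energy $E^n=\io\big(F(u^n)+|q^n|^2/2v^n\big)$, with $0/0=0$, satisfies
\[
E^n\le E^{n-1}\le\dots\le E^0\le E(u_0,v_0).
\]
\end{theorem}

By a \emph{weak solution} of \eqref{P} we mean a pair with $u\ge0$ and $0\le v\le M$ such that,
for all $T>0$,
\begin{gather*}
F(u)\in L^\infty(0,\infty;L^1),\qquad u^{s/2}\in L^2(0,T;H^1),\qquad u\in L^1(0,T;W^{1,1}),\\
v\in L^\infty(0,\infty;H^1)\cap L^2(0,T;H^2),\qquad u^{s/2}\nabla v\in L^2(0,\infty;L^2),
\end{gather*}
and such that, for all $\varphi\in C_c^\infty([0,\infty)\times\overline\Omega)$,
\begin{align*}
\int_0^\infty\!\!\io\big(-u\,\partial_t\varphi+(\nabla u-u\nabla v)\cdot\nabla\varphi\big)
&=\io u_0\varphi(0),\\
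\int_0^\infty\!\!\io\big(-v\,\partial_t\varphi+\nabla v\cdot\nabla\varphi+u^sv\varphi\big)
&=\io v_0\varphi(0).
\end{align*}

\begin{theorem}[Convergence]\label{T2}
Let $\Omega$ be of type {\rm(P)} or {\rm(S)}. Every sequence of discrete solutions with
$(h,k)\to0$ has a subsequence such that, for all $T>0$,
\[
u_h\to u\ \text{ in }L^s((0,T)\times\Omega),\qquad
(v_h,q_h)\to(v,\nabla v)\ \text{ in }L^2((0,T)\times\Omega),
\]
where $(u,v)$ is a weak solution of \eqref{P}.
\end{theorem}

\begin{theorem}[Error estimate]\label{T3}
Let $\Omega$ be of type {\rm(S)}. Let $u_0,v_0\in C^\infty(\overline\Omega)$ be positive and
satisfy the compatibility conditions of every order. Then \eqref{P} has a unique global classical
solution $(u,v)$, and every solution of \eqref{FV} satisfies, for all $h,k>0$,
\[
\sup_{n\ge0}\Big(\|u^n-u(t_n)\|_{L^{\min(s,2)}}+\|v^n-v(t_n)\|_{L^2}
+\|q^n-\nabla v(t_n)\|_{L^2}\Big)\le C\,(h+k).
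\]
The constant $C$ depends only on $\Omega$, $s$, $\zeta$, $u_0$ and $v_0$.
\end{theorem}

\begin{remark}
The results hold in every dimension, for data of any size, and with no relation between $h$ and
$k$. First order is the best possible for piecewise constant functions and the Backward Euler
method. The proof of Theorem \ref{T1} is algebraic and uses neither (M1) nor (M2).
\end{remark}

\begin{remark}
For $s=1$, the existence statement in Theorem \ref{T3} is due to \cite{SWY}. The error analysis
needs every $s\ge1$ and bounds which are uniform in time, so we include a proof as an auxiliary
result.
\end{remark}

Section \ref{S2} collects the tools. Theorem \ref{T1} is proved in Section \ref{S3} and Theorem
\ref{T2} in Section \ref{S4}. Section \ref{S5} treats the regularity of the exact solution, and
Section \ref{S6} contains the proof of Theorem \ref{T3}.

\section{Preliminary Results}\label{S2}

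Constants $C$ and $c$ never depend on $h$, $k$ or $n$. We write $(\cdot,\cdot)$ and $\|\cdot\|$
for the product and the norm of $L^2(\Omega)$, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.
We always put
\[
w=u^{s/2}.
\]
The symbol $\sum_\sigma$ denotes a sum over the interior faces $\sigma=K|L$, each taken once. In
such sums $\nu_\sigma=\nu_{KL}$ and $D\varphi=\varphi_L-\varphi_K$. We set
$|\varphi|_h^2=\sum_\sigma a_\sigma|D\varphi|^2$. Summation by parts gives
\begin{equation}\label{sbp}
\begin{gathered}
-(\Delta_h\varphi,\psi)=\sum_\sigma a_\sigma D\varphi\,D\psi,\qquad
-(\dv_h(u,q),\varphi)=\sum_\sigma|\sigma|\,\mu_\sigma\,\bar q\cdot\nu_\sigma\,D\varphi,\\
(G(u),\Phi)=\sum_\sigma|\sigma|\,\mu_\sigma\,DF'(u)\,\bar\Phi\cdot\nu_\sigma.
\end{gathered}
\end{equation}
By (M1) and the convexity of the cells, $|\partial K|\le Ch^{N-1}$ and $|K|\ge ch^N$. Hence
\begin{equation}\label{geo}
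\zeta h\le d_\sigma\le2h,\qquad
\sum_\sigma|\sigma|d_\sigma(X_K+X_L)\le C\io X\quad\text{for all }X\ge0.
\end{equation}
We shall often combine \eqref{geo} with the Cauchy--Schwarz inequality. For example, the total
variation $|\varphi|_{BV}=\sum_\sigma|\sigma||D\varphi|$ is at most $C|\varphi|_h$.

\begin{lemma}[Mobility]\label{Lmu}
The function $\mu$ is Lipschitz on $[0,\infty)^2$, $\mu(a,a)=a$ and $0\le\mu\le\min$. For
$0<a\le r\le b$,
\begin{gather}
\mu(a,b)F''(r)\le2a^{s/2}(r^{s/2})',\label{mu1}\\
(b-a)\big(F'(b)-F'(a)\big)\ge\tfrac4s(b^{s/2}-a^{s/2})^2,\label{mu2}\\
\big|\mu(a,b)\big(F'(b)-F'(a)\big)-(b^s-a^s)\big|\le C(b^{s/2}-a^{s/2})^2.\label{mu3}
\end{gather}
In particular, $G$ is continuous on $\{u\ge0\}$ and
\begin{equation}\label{Gb}
|(G(u),\Phi)|\le C\,|w|_h\,\|w\Phi\|.
\end{equation}
\end{lemma}

\begin{proof}
The first statements are immediate. Since $F''(r)=sr^{s-2}$, inequality \eqref{mu1} reads
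$\mu r^{s-2}\le a^{s/2}r^{s/2-1}$. It follows from $r\ge a$ if $s\le2$, and from $r\le b$ if
$s\ge2$. The Cauchy--Schwarz inequality for $\int_a^b\sqrt{F''}$ gives \eqref{mu2}. In
\eqref{mu3} we may take $b=1$ by homogeneity. Then both terms on the left are bounded for
$a\in(0,1]$, and both equal $s(1-a)+O((1-a)^2)$. Finally, integration of \eqref{mu1} gives
$|\mu_\sigma DF'(u)|\le2\min(w_K,w_L)|Dw|$, and \eqref{Gb} follows.
\end{proof}

\begin{lemma}[Discrete Sobolev inequalities]\label{Lsob}
Let $2^\sharp=2N/(N-1)$. For piecewise constant functions,
\begin{equation}\label{sob}
\|\varphi\|_{2^\sharp}^2+\|\varphi\|_{L^2(\Gamma)}^2\le C\|\varphi\|\,(\|\varphi\|+|\varphi|_h).
\end{equation}
If $h$ is small, piecewise constant vector fields satisfy
\begin{equation}\label{poin}
\|\Phi\|_{2^\sharp}^2\le C\big(|\Phi|_h^2+(\cB\Phi,\Phi)\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $|\varphi^2|_{BV}\le C\|\varphi\||\varphi|_h$. So \eqref{sob} follows from the embedding
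and trace theorems for $BV(\Omega)$, applied to $\varphi^2$. Let $\Phi^*$ be the mean of $\Phi$.
The Poincar\'e inequality in $BV$ gives $\|\Phi-\Phi^*\|_1\le C|\Phi|_h$. By \eqref{sob} and
interpolation, the same bound holds in $L^{2^\sharp}(\Omega)$ and in $L^2(\Gamma)$. The matrix
$\int_\Gamma\nu\otimes\nu$ is positive definite, and $|\nu-\nu_\sigma|\le Ch$ on $\sigma$. Thus,
for small $h$,
\[
|\Phi^*|^2\le C\sum_{\sigma\subset\Gamma}|\sigma||\Phi^*\cdot\nu_\sigma|^2
\le C|\Phi|_h^2+Ch(\cB\Phi,\Phi).\qedhere
\]
\end{proof}

The diamond of $\sigma=K|L$ is the union of the two cones with base $\sigma$ and vertices $x_K$
and $x_L$. The diamonds are disjoint, have measure $|\sigma|d_\sigma/N$, and cover $\Omega$ up to
a set of measure $O(h)$. We regard any quantity attached to the faces as a function which is
constant on each diamond and zero elsewhere. As in \cite{CLP}, we put
$\nabla_h\varphi=N\,D\varphi\,\nu_\sigma/d_\sigma$. Then $\|\nabla_h\varphi\|^2=N|\varphi|_h^2$,
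and for smooth $\Psi$ and $\psi$, with $\psi_K=\psi(x_K)$,
\begin{equation}\label{green}
\begin{gathered}
\io\nabla_h\varphi\cdot\Psi=\int_\Gamma\varphi\,\Psi\cdot\nu-\io\varphi\,\nabla\cdot\Psi
+O(h|\varphi|_{BV}),\\
\sum_\sigma a_\sigma D\varphi\,D\psi=\io\nabla_h\varphi\cdot\nabla\psi+O(h|\varphi|_{BV}).
\end{gathered}
\end{equation}

\begin{lemma}[Compactness]\label{Lcomp}
Let $(h,k)\to0$ and let $\varphi_h$ be piecewise constant in space and time. Let $Y$ be the dual
of $\{\psi\in C^1(\overline\Omega):\psi|_\Gamma=0\}$. Suppose that $\varphi_h$ is bounded in
$L^2(0,T;BV)$ and $\delta_t\varphi_h$ is bounded in $L^1(0,T;Y)$. Then, along a subsequence:
\begin{enumerate}[\rm(a)]
\item $\varphi_h\to\varphi$ in $L^1((0,T)\times\Omega)$;
\item the face values $\varphi_K$ and $\varphi_L$ tend to $\varphi$ in measure, and
$\nabla_h\varphi_h\to\nabla\varphi$ as distributions;
\item if $\varphi_h$ and $\nabla_h\varphi_h$ are bounded in $L^2((0,T)\times\Omega)$, the traces
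of $\varphi_h$ tend weakly in $L^2((0,T)\times\Gamma)$ to the trace of $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the Aubin--Lions lemma for functions which are piecewise constant in time
\cite[Theorem 1]{DJ}, with the spaces $BV\Subset L^1\subset Y$. On the diamonds, the face values
differ from $\varphi_h$ by at most $Ch|\varphi_h|_{BV}$ in $L^1$. The remaining claims follow from
\eqref{green} and \eqref{sob}.
\end{proof}

A vector field is called \emph{tangent} if $\Phi\cdot\nu=0$ on $\Gamma$. For tangent fields we put
\[
b(X,\Phi)=\io\nabla X:\nabla\Phi+\int_\Gamma SX\cdot\Phi.
\]

\begin{lemma}[Tangent fields]\label{Ltan}
{\rm(a)} If $v\in H^2(\Omega)$, $\partial_\nu v=0$ and $\Phi$ is smooth and tangent, then
$(\Delta v,\nabla\cdot\Phi)=b(\nabla v,\Phi)$.
{\rm(b)} Every bounded tangent field in $H^1(\Omega)$ is the $H^1$ limit of uniformly bounded,
smooth, tangent fields.
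\end{lemma}

\begin{proof}
(a) Let $X=\nabla v$. Then
$\Delta v\,\nabla\cdot\Phi-\nabla X:\nabla\Phi=\nabla\cdot\big(X\,\nabla\cdot\Phi-(X\cdot\nabla)\Phi\big)$.
Differentiating $\Phi\cdot\nu=0$ along $X$ gives $-(X\cdot\nabla)\Phi\cdot\nu=SX\cdot\Phi$ on
$\Gamma$, and (a) follows.

(b) In case (P), the faces of dimension at most $N-2$ have zero capacity, so a bounded field can
be cut off near them. Near the smooth part of $\Gamma$ the normal component has zero trace, and we
approximate it by functions which vanish near $\Gamma$. The other components are mollified.
\end{proof}

\begin{lemma}[\cite{LY,WY}]\label{Lheat}
In case {\rm(S)}, the Neumann heat kernel $\cG_\tau(x,y)$ satisfies, for all $\tau>0$,
\[
\cG_\tau\ge c\,(\tau\wedge1)^{-N/2}e^{-C|x-y|^2/\tau},\qquad
\cG_\tau+\sqrt\tau\,|\nabla\cG_\tau|\le C(\tau\wedge1)^{-N/2}e^{-c|x-y|^2/\tau}.
\]
\end{lemma}

\section{Study of the $(u,v,q)$-scheme}\label{S3}

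In Sections \ref{S3}, \ref{S4} and \ref{S6} we omit the superscript $n$ when no confusion can arise.

\subsection{Existence of solution}

\begin{lemma}\label{Lex}
Problem \eqref{FV} has a solution. Every solution satisfies $\io u^n=\io u_0$, $u^n>0$ and
$0<v^n\le M$.
\end{lemma}

\begin{proof}
Let $\tilde u$ be piecewise constant and let $\tilde u_+$ be its positive part. We solve the second
and third equations of \eqref{FV} with $\tilde u_+$ in place of $u^n$. They are linear with
positive definite matrices, so their solutions $v$ and $q$ depend continuously on $\tilde u$. Let
$\mathcal S(\tilde u)$ be the solution $u$ of
\[
u/k-\Delta_hu=u^{n-1}/k-\dv_h(\tilde u_+,q).
\]
Suppose that $u=\lambda\mathcal S(u)$ with $\lambda\in[0,1]$. If $u$ has a negative minimum in a
cell $K$, then $\mu_\sigma=0$ on the faces of $K$. Hence
$u_K/k=(\Delta_hu)_K+\lambda u_K^{n-1}/k\ge0$, a contradiction. So $u\ge0$, and summation over the
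cells gives $\io u=\lambda\io u^{n-1}$. Thus these functions $u$ form a bounded set. By the
Leray--Schauder theorem $\mathcal S$ has a fixed point, which solves \eqref{FV}.

For any solution, summation gives $\io u^n=\io u^{n-1}>0$. If $u^n_K=0$, the first equation gives
$(\Delta_hu^n)_K\le0$, so $u^n$ vanishes in the neighbors of $K$. It then vanishes everywhere,
which is impossible. The bounds on $v^n$ follow from the discrete strong maximum principle.
\end{proof}

\subsection{Energy inequality}

The next lemma takes the place of the Bochner identity. It is stated for a general field $r$,
because in Section \ref{S6} we apply it to the error. The shift $\alpha$, an idea taken from
\cite{CG,GC}, enters only the analysis.

\begin{lemma}\label{Lkey}
Let $(u,v,q)$ solve \eqref{FV}, let $\alpha\ge0$ and put $p=v+\alpha$. Suppose that
\[
\delta_tr-\Delta_hr+\cB r+u^sr=f,
\]
and that $r^{n-1}=0$ wherever $p^{n-1}=0$. Then $\eta=r/p$ satisfies
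\begin{equation}\label{key}
\delta_t\io\frac{|r|^2}{2p}+\cD_\alpha(r)\le(f,\eta),
\end{equation}
where
\[
\cD_\alpha(r)=\sum_\sigma a_\sigma\,\bar p\,|D\eta|^2+(p\,\cB\eta,\eta)+\frac12\io u^sp|\eta|^2.
\]
\end{lemma}

\begin{proof}
We test the $r$-equation by $\eta$ and the equation $\delta_tp-\Delta_hp+u^sv=0$ by
$-|\eta|^2/2$, and add. Since $\eta\cdot r^{n-1}-\frac12|\eta|^2p^{n-1}\le|r^{n-1}|^2/2p^{n-1}$,
the time differences give at least $\delta_t\io|r|^2/2p$. On each face,
\[
Dr=\bar p\,D\eta+\bar\eta\,Dp,\qquad \tfrac12D|\eta|^2=\bar\eta\cdot D\eta.
\]
Therefore the diffusion terms combine exactly:
\[
Dr\cdot D\eta-\tfrac12Dp\,D|\eta|^2=\bar p\,|D\eta|^2.
\]
Since $\cB$ acts cell by cell, $(\cB r,\eta)=(p\,\cB\eta,\eta)\ge0$. The reaction terms give
$u^s(p-v/2)|\eta|^2\ge\frac12u^sp|\eta|^2$.
\end{proof}

For later use we note that
\begin{equation}\label{Dlow}
\cD_\alpha(r)\ge\alpha\Big(|\eta|_h^2+(\cB\eta,\eta)+\tfrac12\|w\eta\|^2\Big),\qquad
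\|wr\|^2\le2(M+\alpha)\cD_\alpha(r).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
We test the $u$-equation by $F'(u)$. By the convexity of $F$, \eqref{sbp} and \eqref{mu2},
\begin{equation}\label{ent}
\delta_t\io F(u)+\frac4s|w|_h^2\le(G(u),q).
\end{equation}
Next we apply Lemma \ref{Lkey} with $\alpha=0$, $r=q$ and $f=-vG(u)$. This is allowed for $n=1$
too, because $\nabla v_0=0$ a.e. on $\{v_0=0\}$. We have $(f,\eta)=-(G(u),q)$, so the coupling
terms cancel:
\[
\delta_tE^n+\frac4s|w|_h^2+\cD_0(q)\le0.
\]
Jensen's inequality on each cell gives $E^0\le E(u_0,v_0)$. Lemma \ref{Lex} gives the other
statements.
\end{proof}

\section{Energy estimates and passage to the limit as $(h,k)\to0$}\label{S4}

\subsection{Uniform estimates}

\begin{lemma}\label{Lest}
Every solution of \eqref{FV} satisfies
\begin{gather}
\sup_n\Big(\io F(u^n)+\|w^n\|^2+\|q^n\|^2\Big)\le C,\label{est1}\\
k\sum_{n\ge1}\Big(|w|_h^2+\|wq\|^2+|q|_h^2+(\cB q,q)+|v|_h^2+\|\Delta_hv\|^2
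+\|\bar w\nabla_hv\|^2\Big)\le C.\label{est2}
\end{gather}
For each $T>0$, the functions $w_h$ and $q_h$ are bounded in $L^{2+2/N}((0,T)\times\Omega)$, and
$u_h$ is bounded in $L^2(0,T;BV)$. For some $p_0>1$, the functions $\nabla_hu_h$ and $u_hq_h$ are
bounded in $L^{p_0}((0,T)\times\Omega)$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{Lkey} to $r=q$ with $\alpha>0$. Now
$(f,\eta)=-(G(u),q)+\alpha(G(u),\eta)$. By \eqref{Gb} and \eqref{Dlow}, the last term is at most
$C\sqrt\alpha\,|w|_h\cD_\alpha(q)^{1/2}$. We fix $\alpha$ small and add \eqref{ent}:
\[
\delta_t\io\Big(F(u)+\frac{|q|^2}{2(v+\alpha)}\Big)+\frac2s|w|_h^2+\frac12\cD_\alpha(q)\le0.
\]
This proves \eqref{est1} and bounds the first two terms of \eqref{est2}.

Testing the $q$-equation by $q$ gives
$\frac12\delta_t\|q\|^2+|q|_h^2+(\cB q,q)\le CM|w|_h\|wq\|$, which bounds the next two terms.
Testing the $v$-equation by $v$ bounds $k\sum|v|_h^2$. We now test it by $-\Delta_hv$. Since
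$D(u^sv)=\overline{u^s}\,Dv+2\bar v\,\bar w\,Dw$ and $\overline{u^s}\ge\bar w^2$, we find
\[
\frac12\delta_t|v|_h^2+\|\Delta_hv\|^2+\frac12\sum_\sigma a_\sigma\bar w^2|Dv|^2\le2M^2|w|_h^2.
\]
The Poincar\'e inequality on the convex sets $\Omega\cap B(x_K,3h)$ gives
$|v^0|_h\le C\|\nabla v_0\|$. This completes the proof of \eqref{est2}.

The bounds in $L^{2+2/N}$ follow by interpolation between $L^\infty(0,T;L^2)$ and
$L^2(0,T;L^{2^\sharp})$. The bound on $u_hq_h$ follows from $u|q|\le(1+w)\cdot(1+w)|q|$. If
$s\le2$, then $|Du|\le2(1+w_K+w_L)|Dw|$, which gives the two remaining claims. If $s>2$, we test the
$u$-equation by $u$. Since $\mu_\sigma\le\min(u_K,u_L)$,
\[
\frac12\delta_t\|u\|^2+|u|_h^2\le C|u|_h\|uq\|\le C|u|_h\big(\|q\|+\|wq\|\big),
\]
and $\nabla_hu_h$ is bounded in $L^2((0,T)\times\Omega)$.
\end{proof}

\subsection{Passage to the limit}

We test \eqref{FV} by the cell averages of a $C^1$ function which vanishes on $\Gamma$. By
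\eqref{sbp}, \eqref{Gb} and Lemma \ref{Lest}, the norms of $\delta_tu$, $\delta_tv$ and
$\delta_tq$ in $Y$ are at most
\[
C\big(1+|u|_{BV}+|v|_h+|q|_h+(\cB q,q)^{1/2}+|w|_h+\|wq\|\big).
\]
So Lemma \ref{Lcomp} applies to $u_h$, $v_h$ and $q_h$. From now on $(u,v,q)$ denotes their limit
along a diagonal subsequence. The higher integrability in Lemma \ref{Lest} gives, on
$(0,T)\times\Omega$,
\begin{align*}
&w_h\to w,\quad v_h\to v,\quad q_h\to q&&\text{strongly in }L^2,\\
&\nabla_hw_h\rightharpoonup\nabla w,\quad\nabla_hv_h\rightharpoonup\nabla v,\quad
\nabla_hq_h\rightharpoonup\nabla q,\quad w_hq_h\rightharpoonup wq&&\text{weakly in }L^2,
\end{align*}
as well as $u_h\to u$ in $L^s$ and $\nabla_hu_h\rightharpoonup\nabla u$ in $L^{p_0}$. Moreover,
$\bar w\to w$ in $L^2$, so \eqref{est2} gives $w\nabla v\in L^2(0,\infty;L^2)$. The weak limit of
$\Delta_hv_h$ in $L^2$ is the Neumann Laplacian of $v$. As $\Omega$ is convex, $v\in L^2(0,T;H^2)$
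and $\partial_\nu v=0$ \cite[Theorem 3.2.1.3]{Gr}. Since
$\sum_{\sigma\subset\Gamma}|\sigma||q_K\cdot\nu_\sigma|^2\le2h(\cB q,q)$, the field $q$ is tangent.

We test \eqref{FV} by the values at the points $(t_{n-1},x_K)$ of functions $\varphi$ and $\Phi$ in
$C_c^\infty([0,\infty)\times\overline\Omega)$, with $\Phi$ tangent. The time differences converge
after summation by parts, and the diffusion terms converge by \eqref{green}. The terms
$w_h^2v_h$ and $w_h\cdot w_hq_h$ converge weakly in $L^1$. Three terms remain.

\emph{The chemotaxis term} is $\int_0^\infty\!\io\mu_\sigma\bar q\cdot\nabla_h\varphi$. The function
$\mu_\sigma\bar q$ tends to $uq$ in measure. It is bounded in $L^{p_0}$, because
$2\mu_\sigma|\bar q|\le u_K|q_K|+u_L|q_L|$. Hence it converges in $L^1$, while
$\nabla_h\varphi\to\nabla\varphi$ weakly$*$ in $L^\infty$.

\emph{The term containing $G$} is, by \eqref{sbp} and \eqref{mu3},
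\[
(v_hG(u_h),\Phi)=\io2\bar w\,\overline{v_h\Phi}\cdot\nabla_hw_h+O(h|w_h|_h^2).
\]
Since $\bar w\,\overline{v_h\Phi}\to wv\Phi$ in $L^2$, its time integral tends to
$\int_0^\infty(v\nabla u^s,\Phi)$.

\emph{The boundary term} has two parts. As $\Phi(x_K)\cdot\nu_\sigma=O(h)$, the part containing
$1/d_\sigma$ is at most $Ch^{1/2}(\cB q_h,q_h)^{1/2}$. The other part tends to
$\int_0^\infty\!\int_\Gamma Sq\cdot\Phi$ by Lemma \ref{Lcomp}(c).

We conclude that $(u,v)$ satisfies the two identities in the definition of weak solution, with
$uq$ in place of $u\nabla v$, and that
\begin{equation}\label{qlim}
\int_0^\infty\big[-(q,\partial_t\Phi)+b(q,\Phi)+(u^sq+v\nabla u^s,\Phi)\big]\,dt=(\nabla v_0,\Phi(0)).
\end{equation}

\subsection{Identification of $q$}

We take $\varphi=-\nabla\cdot\Phi$ in the $v$-equation. We use Lemma \ref{Ltan}(a) and the fact
that $\nabla(u^sv)=u^s\nabla v+v\nabla u^s$ belongs to $L^1((0,T)\times\Omega)$. It follows that
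$\nabla v$ also satisfies \eqref{qlim}. Thus $r=q-\nabla v$ is a tangent field in $L^2(0,T;H^1)$,
$u^sr$ is integrable, and, after extension by zero to $t<0$,
\[
\frac d{dt}(r,\Phi)+b(r,\Phi)+(u^sr,\Phi)=0
\]
for every smooth tangent $\Phi=\Phi(x)$. We mollify in time and denote the result by $r_\epsilon$.
By Lemma \ref{Ltan}(b) we may take $\Phi=r_\epsilon/\sqrt{1+|r_\epsilon|^2}$, and then
$b(r_\epsilon,\Phi)\ge0$. Integrating in time and letting $\epsilon\to0$, we get for a.e. $t$
\[
\io\Big(\sqrt{1+|r(t)|^2}-1\Big)+\int_0^t\!\!\io\frac{u^s|r|^2}{\sqrt{1+|r|^2}}\le0.
\]
Hence $q=\nabla v$. Together with \eqref{est1}, this proves Theorem \ref{T2}.

\section{Uniform in time regularity of the exact solution}\label{S5}

In this section the hypotheses of Theorem \ref{T3} are in force and $(u,v)$ is the exact solution.
By standard theory \cite{Am,Tao}, it is unique, smooth and positive on a maximal interval
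$[0,T_{\max})$, and $T_{\max}=\infty$ if $u$ is bounded. Let $u^*$ be the mean of $u_0$.

\begin{proposition}\label{Preg}
We have $T_{\max}=\infty$, and there is $\beta>0$ such that
\begin{equation}\label{decay}
\inf u>0,\qquad \|(u-u^*,v)\|_{C^4([t,t+1]\times\overline\Omega)}\le Ce^{-\beta t}
\quad\text{for all }t\ge0.
\end{equation}
\end{proposition}

As in \cite{SWY}, the proof combines a localized energy with the heat kernel representation of
$v$. We organize it as one differential inequality, in the manner of Struwe's monotonicity formula
\cite{St}. The starting point is the pair of identities
\begin{align}
(\partial_t-\Delta)F(u)&=-\tfrac4s|\nabla w|^2-\nabla\cdot\big(uF'(u)\nabla v\big)
+\nabla u^s\cdot\nabla v,\label{id1}\\
(\partial_t-\Delta)\frac{|\nabla v|^2}{2v}&=-v|\nabla^2\log v|^2-\frac{u^s|\nabla v|^2}{2v}
-\nabla u^s\cdot\nabla v.\label{id2}
\end{align}
On $\Gamma$ we have $\partial_\nu|\nabla v|^2=-2S\nabla v\cdot\nabla v\le0$. Hence $E(u,v)$
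decreases, and $\int_0^{T_{\max}}\|\nabla w\|^2\le C$.

\subsection{A weight with algebraic decay}

We fix $x_0\in\overline\Omega$ and write $\cG_\tau=\cG_\tau(x_0,\cdot)$ and
$\ell=\sqrt\tau+|x-x_0|$. No constant below depends on $x_0$.

\begin{lemma}\label{Lw}
There is a function $\phi(\tau,x)\ge\cG_\tau(x)$, $0<\tau\le1$, such that
$\partial_\nu\phi|_\Gamma=0$, $\io\phi\le2$ and
\[
\partial_\tau\phi-\Delta\phi\ge-\frac{\phi}{8\tau},\qquad
c\,\tau\ell^{-N-2}\le\phi\le C\tau\ell^{-N-2},\qquad |\nabla\phi|\le C\phi/\ell.
\]
\end{lemma}

\begin{proof}
Let $\psi=\tau\int_\tau^\infty\cG_r\,r^{-2}dr$, so that $\io\psi=1$. By Lemma \ref{Lheat}, $\psi$ is
comparable to $\tau\ell^{-N-2}$, and $\cG_\tau+\ell|\nabla\cG_\tau|+\ell|\nabla\psi|\le C\psi$.
Integration by parts in $r$ gives
\[
\partial_\tau\psi-\Delta\psi=\frac\psi\tau-2\tau\int_\tau^\infty\cG_r\,r^{-3}dr
\ge\Big(\frac1\tau-\frac C{\ell^2}\Big)\psi.
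\]
The right side is nonnegative where $\ell^2\ge C\tau$, and it is at least $-C'\cG_\tau/\tau$
elsewhere. We take $\phi=\cG_\tau+\min\{1,1/(8C')\}\,\psi$.
\end{proof}

\subsection{Absence of concentration}

Let $\tau_0=\min(1,T_{\max}/2)$.

\begin{lemma}\label{Lnc}
There is $C_0$ with the following property. For each small $\delta>0$ there is
$\tau_\delta\in(0,\tau_0]$ such that
\[
\tau\io u^s(t_0-\tau)\,\cG_\tau\le C_0\delta\qquad
\text{for all }x_0\in\overline\Omega,\ t_0\in[\tau_0,T_{\max}),\ \tau\le\tau_\delta.
\]
\end{lemma}

\begin{proof}
We write $\tau=t_0-t\in(0,\tau_0]$, $\lambda=\delta/\tau$ and $\Lambda=\log(1/\delta)\ge2$.
Constants depend on $\delta$ only where this is indicated.

\medskip\noindent{\bf Step 1 (Local energy).} If $s>1$ we put
\[
\cH=F(u)+\frac{|\nabla v|^2}{2v},\qquad \Pi=uF'(u).
\]
If $s=1$ we put, with $c_1=1/(12(1+M))$,
\[
\cH=\lambda F(u/\lambda)+\frac{|\nabla v|^2}{2v}+c_1uv,\qquad \Pi=u\log(u/\lambda)+c_1uv.
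\]
In both cases $\cH\ge0$, $\partial_\nu\cH\le0$ on $\Gamma$, and
$u^s+|\nabla v|^2\le C(\cH+\lambda)$. Moreover, for some $c_0>0$,
\begin{equation}\label{loc}
(\partial_t-\Delta)\cH+\nabla\cdot(\Pi\nabla v)+P\le\frac\lambda\tau,\qquad
P=c_0\Big(|\nabla w|^2+\frac{u^s|\nabla v|^2}v+\mathbf 1_{\{s=1\}}u^2v\Big).
\end{equation}
For $s>1$ this follows from \eqref{id1} and \eqref{id2}. For $s=1$, the dependence of $\lambda$ on
$t$ contributes $(\lambda-u)/\tau$. In this case we also use
\[
(\partial_t-\Delta)(uv)+\nabla\cdot(uv\nabla v)+u^2v=u|\nabla v|^2-2\nabla u\cdot\nabla v
\le2|\nabla w|^2+3M\frac{u|\nabla v|^2}v.
\]
We multiply \eqref{loc} by $\phi$ and integrate. By Lemma \ref{Lw},
\begin{equation}\label{loc2}
\frac d{dt}\io\cH\phi+\io P\phi\le\frac1{8\tau}\io\cH\phi+\frac{2\lambda}\tau
+C\io\frac{|\Pi||\nabla v|}\ell\,\phi.
\end{equation}

\medskip\noindent{\bf Step 2 (The flux).} We claim that, for small $\delta$,
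\[
\frac{C|\Pi||\nabla v|}\ell\le\frac P4+\frac{C\lambda}\tau+\frac{C\Lambda u^s|\nabla v|}\ell.
\]
This is clear if $s>1$. For $s=1$ we use $\ell\ge\sqrt\tau$ and distinguish three cases.
\begin{itemize}
\item If $u\le\lambda$, then $|\Pi|\le C\sqrt{u\lambda}$, and Young's inequality suffices.
\item If $\lambda\le u\le\lambda\delta^{-2}$, then $|\Pi|\le C\Lambda u$.
\item If $u\ge\lambda\delta^{-2}$, then $|\Pi|\le Cu(u/\lambda)^{1/8}$ and
$(u/\lambda)^{1/4}/\tau\le\sqrt\delta\,u$. So the left side is at most
$\frac{c_0}4u|\nabla v|^2/v+C\sqrt\delta\,u^2v\le P/4$.
\end{itemize}
Next let $R=C_1\Lambda$ with $C_1$ large, and $\Omega_R=\Omega\cap B(x_0,R\sqrt\tau)$. Outside
$\Omega_R$,
\[
\frac{C\Lambda u^s|\nabla v|}\ell\le\frac P4+\frac{C\Lambda^2u^s}{R^2\tau}
\le\frac P4+\frac{\cH+\lambda}{8\tau}.
\]
We introduce the variable $\vartheta=-\log\tau$ and the quantities $y=\tau\io\cH\phi$ and
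$Z=\tau^2\io P\phi$. Then \eqref{loc2} becomes
\begin{equation}\label{ode}
\frac{dy}{d\vartheta}+\frac Z2\le-\frac34y+C_2\delta+J,\qquad
J=C\Lambda\tau^{3/2}\int_{\Omega_R}u^s|\nabla v|\,\phi.
\end{equation}

\medskip\noindent{\bf Step 3 ($y$ becomes small).} On $\Omega_R$ we have
$\phi\le C_\delta\cG_\tau$. Hence Young's inequality gives
$J\le Z/2+C_\delta\,\tau\io u^sv\,\cG_\tau$. Since
$\frac d{dt}\io v\,\cG_\tau=-\io u^sv\,\cG_\tau$, the integral of $\tau\io u^sv\,\cG_\tau$ with
respect to $\vartheta$ is at most $M$. At $\vartheta_0=-\log\tau_0$ the energy bound gives
$y\le C_\delta$. Therefore
\[
\frac34\int_{\vartheta_0}^\vartheta y\le C_\delta+C_2\delta\,(\vartheta-\vartheta_0).
\]
So $y<4C_2\delta$ at some point of an interval $[\vartheta_0,\vartheta_\delta]$, where
$\vartheta_\delta$ does not depend on $(t_0,x_0)$.

\medskip\noindent{\bf Step 4 ($y$ stays small).} Suppose that $y=4C_2\delta$ at some time. We
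rescale $x-x_0$ by $\sqrt\tau$ and replace $w$ by $\sqrt\tau\,w$. Then $\Omega_R$ becomes a convex
set $O$ of diameter at most $2R$ which contains a ball of radius $c$. The constant of the
embedding $H^1(O)\subset L^{2^\sharp}(O)$ is at most a power of $\Lambda$
\cite[Lemmas 7.12 and 7.16]{GTr}. On $O$ we have $cR^{-N-2}\le\tau^{N/2}\phi\le C$. Thus, in the
new variables,
\[
\int_O\big(w^2+|\nabla v|^2\big)\le\Lambda^C\delta,\qquad
\int_O\big(|\nabla w|^2+w^2|\nabla v|^2\big)\le\Lambda^CZ,\qquad
J\le\Lambda^C\int_Ow^2|\nabla v|.
\]
The set $\Sigma=O\cap\{w>\delta^{1/4}\}$ has measure at most $\Lambda^C\delta^{1/2}$. By
H\"older's inequality, with norms taken on $O$,
\[
\int_Ow^2|\nabla v|\le\delta^{1/4}\|w\|\,\|\nabla v\|
+\|w\nabla v\|\,\|w\|_{2^\sharp}\,|\Sigma|^{1/(2N)}
\le\Lambda^C\delta^{1/(4N)}(Z+\delta).
\]
Since $\Lambda=\log(1/\delta)$, we get $J\le Z/2+C_2\delta$ for small $\delta$. Then \eqref{ode}
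gives $dy/d\vartheta\le-C_2\delta<0$. Hence $y\le4C_2\delta$ for all
$\vartheta\ge\vartheta_\delta$. The lemma follows, because $u^s\le C(\cH+\lambda)$ and
$\cG_\tau\le\phi$.
\end{proof}

\subsection{Proof of Proposition \ref{Preg}}

Suppose that $u$ is unbounded. Then there are points $(t_0,x_0)$ with $t_0\ge\tau_0$ at which
$m=u(t_0,x_0)$ is the maximum of $u$ on $[0,t_0]\times\overline\Omega$, and $m$ is as large as we
like. Duhamel's formula for $v$ on intervals of length $m^{-s}$ and Lemma \ref{Lheat} give
$\|\nabla v(t)\|_\infty\le Cm^{s/2}$ for $t\in[t_0-m^{-s},t_0]$. Let $\tau=\kappa m^{-s}$ with
$\kappa\le1$. If $\tau\le\tau_\delta$, then Duhamel's formula for $u$, Jensen's inequality and
Lemma \ref{Lnc} give
\[
m\le\io u(t_0-\tau)\,\cG_\tau+C\sqrt\tau\,m^{1+s/2}
\le\Big((C_0\delta/\kappa)^{1/s}+C\sqrt\kappa\Big)m.
\]
We choose first $\kappa$ and then $\delta$ so that the last factor in front of $m$ is at most
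$1/2$. For large $m$ this is a contradiction. So $u$ is bounded and $T_{\max}=\infty$.

By Duhamel's formula, $\nabla v$ is bounded too. Parabolic H\"older and Schauder estimates
\cite{LSU} then bound $u$ and $v$ in $C^2(\overline\Omega)$, together with their first time
derivatives, uniformly in time. Since $\int_0^\infty\|\nabla w\|^2<\infty$ and the mass is
conserved, $u(t)\to u^*$ uniformly. Hence $\inf u>0$, and repeated use of the Schauder estimates
bounds all derivatives of $u$ and $v$. By comparison, $v\le Me^{-ct}$, and by interpolation
$\nabla v$ decays exponentially. Testing the $u$-equation by $u-u^*$ and using the Poincar\'e
inequality, we find that $\|u-u^*\|$ decays exponentially. A last interpolation gives
\eqref{decay}. \qed

\section{Error estimates}\label{S6}

Let $(U^n,V^n,Q^n)$ be the values of the exact $(u,v,\nabla v)$ at the points $(t_n,x_K)$. We put
$\varepsilon=h+k$ and $\omega=e^{-\beta t_n}$. By \eqref{est1}, Theorem \ref{T3} is trivial when
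$\varepsilon$ is bounded away from zero, so we assume that $\varepsilon$ is small. By \eqref{decay},
\begin{equation}\label{UVQ}
c\le U\le C,\qquad V+|Q|+|G(U)|\le C\omega,\qquad |DU|\le Ch\omega.
\end{equation}

\subsection{Consistency}

Let $\rho_u$, $\rho_v$ and $\rho_q$ be the left sides of \eqref{FV} evaluated at $(U,V,Q)$.

\begin{lemma}\label{Lcons}
Each of the three residuals satisfies
$|(\rho,\varphi)|\le C\varepsilon\omega\,(\|\varphi\|+|\varphi|_h)$.
\end{lemma}

\begin{proof}
The exact solution solves \eqref{Pq} with $q=\nabla v$. We integrate \eqref{Pq} over $K$ at time
$t_n$ and subtract the result from $|K|\rho_K$. We shall see that only three kinds of errors appear:
\begin{enumerate}[(i)]
\item cell terms of size $O(\varepsilon\omega|K|)$;
\item fluxes through interior faces, antisymmetric in $K$ and $L$, of size $O(h\omega|\sigma|)$;
\item terms on boundary faces of size $O(h\omega|\sigma|)$.
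\end{enumerate}
After testing by $\varphi$, these are bounded by $C\varepsilon\omega$ times $\|\varphi\|$,
$|\varphi|_{BV}$ and $\|\varphi\|_{L^2(\Gamma)}$, respectively. The lemma then follows from
\eqref{sob}.

By Taylor's formula, the time differences and the reaction terms give errors of type (i). The
interior diffusive and chemotactic fluxes give errors of type (ii), by (M2) and the Lipschitz
continuity of $\mu$. The boundary fluxes of $u$ and $v$ vanish. On $\Gamma$, the field $q=\nabla v$
satisfies $\partial_\nu q=(\partial^2_{\nu\nu}v)\,\nu-Sq$. Since $q$ is tangent, Taylor's formula
gives $Q_K\cdot\nu_\sigma=-d_\sigma\,\partial^2_{\nu\nu}v+O(h^2\omega)$ on a boundary face. Hence
\[
|\sigma|\Big(\frac{\nu_\sigma\otimes\nu_\sigma}{d_\sigma}+S_\sigma\Big)Q_K+\int_\sigma\partial_\nu q
=O(h\omega|\sigma|),
\]
which is of type (iii). Finally, by \eqref{mu3} and the fact that the normal of $\partial K$ has
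zero integral,
\[
|K|G(U)_K-\int_K\nabla u^s=\sum_{\sigma=K|L}\nu_{KL}\int_\sigma\big(\overline{U^s}-u^s\big)
+O\big(h\omega|K|+h\omega|\partial K\cap\Gamma|\big).
\]
The sum is of type (ii). This expression is tested by $V\varphi$, and
$|V\varphi|_h\le C(\|\varphi\|+|\varphi|_h)$. Replacing $V_K\int_K\nabla u^s$ by
$\int_Kv\nabla u^s$ adds an error of type (i).
\end{proof}

\subsection{A relative energy inequality}

From now on $(u,v,q)$ is a discrete solution, and
\[
e_u=u-U,\qquad e_v=v-V,\qquad e_q=q-Q.
\]
We have no pointwise bound on $u$ or $q$, so we use a relative energy, as is done for compressible
fluids in \cite{GHMN}. Where $u$ is moderate we use an $L^2$ estimate. Where $u$ is large we use
the exact cancellation of Section \ref{S3}.

Let $A$ be one plus twice the supremum of the exact density. We define
\[
\he=\min(e_u,A),\quad \Theta(x)=\int_0^x\min(r,A)\,dr,\quad
F_A(x)=\int_0^x\big(F'(r\vee A)-F'(A)\big)dr,\quad w_A=(u\vee A)^{s/2}.
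\]
For $\alpha\in(0,1]$ we put $p=v+\alpha$, $\eta=e_q/p$, $\cD=\cD_\alpha(e_q)$ and
\[
\cR=\io\Big(\Theta(e_u)+F_A(u)+\frac{e_v^2}2+\frac{|e_q|^2}{2p}\Big).
\]
Where $u>A$ we have $\he\ge1$ and $u^s\le C(1+F_A(u))$. Where $u\le A$ we have $\he=e_u$ and,
because $U\ge c$, $|w-U^{s/2}|+|u^s-U^s|\le C|\he|$. Therefore
\begin{equation}\label{coer}
\|\he\|^2+\int_{\{u>A\}}u^s+\|w-U^{s/2}\|^2+\|e_v\|^2+\|e_q\|^2\le C\cR.
\end{equation}
In this section, only the constants written $C_\alpha$ depend on $\alpha$.

\begin{lemma}\label{Lrel}
There are $\alpha_0>0$ and $C_*$ such that, for $0<\alpha\le\alpha_0$,
\begin{equation}\label{rel}
\delta_t\cR+\frac12\cD\le C_*\|e_q\|^2+C_\alpha\,\omega\,(\cR+\varepsilon^2).
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1 (Moderate densities).} We test the equation for $e_u$ by $\he=\Theta'(e_u)$. Since
$\Theta$ is convex and $De_u\,D\he\ge|D\he|^2$,
\[
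\delta_t\io\Theta(e_u)+|\he|_h^2\le\sum_\sigma|\sigma|
\Big(\mu_\sigma\bar e_q+\big(\mu_\sigma-\mu(U_K,U_L)\big)\bar Q\Big)\cdot\nu_\sigma\,D\he
-(\rho_u,\he).
\]
On a face where $D\he\ne0$ we have $\mu_\sigma\le\min(u_K,u_L)\le2A$. On such a face we also have
$|\mu_\sigma-\mu(U_K,U_L)|\le C(|\he_K|+|\he_L|)$. Indeed, if neither error is truncated this is
the Lipschitz property of $\mu$, and otherwise $|\he_K|+|\he_L|\ge A$. Using \eqref{UVQ} and Lemma
\ref{Lcons}, we obtain
\begin{equation}\label{r1}
\delta_t\io\Theta(e_u)+\frac12|\he|_h^2\le C\|e_q\|^2+C\omega(\cR+\varepsilon^2).
\end{equation}

\medskip\noindent{\bf Step 2 (Large densities).} We split $G(u)=G^-+G^+$, where $G^-$ and $G^+$
are obtained by replacing $F'(u)$ with $F'(u\wedge A)$ and $F'(u\vee A)$ in the definition of $G$.
By \eqref{mu1},
\begin{equation}\label{Gp}
|\mu_\sigma DF'(u\vee A)|\le2\min(w_K,w_L)\,|Dw_A|.
\end{equation}
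We test the $u$-equation by $F_A'(u)$. As in \eqref{ent},
\[
\delta_t\io F_A(u)+\frac4s|w_A|_h^2\le(G^+,e_q)+(G^+,Q).
\]
If $Dw_A\ne0$, then $u>A$ in one of the two cells. So \eqref{Gp} and \eqref{coer} give
$|(G^+,Q)|\le C\omega|w_A|_h\cR^{1/2}$. Hence
\begin{equation}\label{r2}
\delta_t\io F_A(u)+\frac3s|w_A|_h^2\le(G^+,e_q)+C\omega\cR.
\end{equation}

\medskip\noindent{\bf Step 3 (Comparison of $G^-$ with $G(U)$).} We write
$\mu_\sigma DF'(u\wedge A)=\gamma(u_K,u_L)\,D(u\wedge A)$. Here $\gamma(a,b)$ is $\mu(a,b)$ times
the mean of $F''$ between $a\wedge A$ and $b\wedge A$, and $\gamma=0$ if $a,b\ge A$. By
\eqref{mu1}, $0\le\gamma\le sA^{s-1}$. Moreover, $\gamma$ is Lipschitz on compact subsets of
$(0,A)^2$, and the values of $U$ stay in a compact subset of $(0,A)$. Therefore
\[
|\gamma(u_K,u_L)-\gamma(U_K,U_L)|\le C(|\he_K|+|\he_L|).
\]
Since $u\wedge A-U=\min(\he,A-U)$ and $A-U\ge1$, we also have
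\[
|D(u\wedge A)-DU|\le|D\he|+|DU|\,(|\he_K|+|\he_L|).
\]
By \eqref{UVQ}, it follows that
\[
\big|\mu_\sigma DF'(u\wedge A)-\mu(U_K,U_L)DF'(U)\big|\le C|D\he|+Ch\omega(|\he_K|+|\he_L|).
\]
With \eqref{geo}, this gives
\begin{equation}\label{Gm}
\|G^--G(U)\|\le C\big(|\he|_h+\omega\|\he\|\big).
\end{equation}

\medskip\noindent{\bf Step 4 (The error in $q$).} The field $r=e_q$ satisfies the equation of Lemma
\ref{Lkey} with
\[
f=-vG^+-v\big(G^--G(U)\big)-e_vG(U)-(u^s-U^s)Q-\rho_q.
\]
By \eqref{Gp} and \eqref{Dlow}, the first term gives
\[
-(vG^+,\eta)=-(G^+,e_q)+\alpha(G^+,\eta)\le-(G^+,e_q)+\frac1s|w_A|_h^2+C\alpha\cD.
\]
Since $v|\eta|\le|e_q|$, estimate \eqref{Gm} bounds the contribution of the second term by
$\frac14|\he|_h^2+C\|e_q\|^2+C\omega\cR$. By \eqref{UVQ} and Lemma \ref{Lcons}, the last three
terms contribute at most
\[
C\omega\Big(\|e_v\|\,\|\eta\|+\|w-U^{s/2}\|\big(\|w\eta\|+\|\eta\|\big)
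+\varepsilon\big(\|\eta\|+|\eta|_h\big)\Big)
\le\frac14\cD+C_\alpha\omega(\cR+\varepsilon^2).
\]
So, for small $\alpha$,
\begin{equation}\label{r3}
\delta_t\io\frac{|e_q|^2}{2p}+\frac12\cD\le-(G^+,e_q)+\frac1s|w_A|_h^2+\frac14|\he|_h^2
+C\|e_q\|^2+C_\alpha\omega(\cR+\varepsilon^2).
\end{equation}

\medskip\noindent{\bf Step 5 (The error in $v$).} We test
$\delta_te_v-\Delta_he_v+u^se_v=-(u^s-U^s)V-\rho_v$ by $e_v$. We use $|e_v|\le M$, $V\le C\omega$
and $|u^s-U^s|\le C|\he|+u^s\mathbf 1_{\{u>A\}}$, and obtain
\begin{equation}\label{r4}
\frac12\delta_t\|e_v\|^2\le C\omega(\cR+\varepsilon^2).
\end{equation}
Finally we add \eqref{r1}, \eqref{r2}, \eqref{r3} and \eqref{r4}. The terms $(G^+,e_q)$ cancel, and
we arrive at \eqref{rel}.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

The only coefficient on the right of \eqref{rel} which is not integrable in time is $C_*$. The
corresponding term can be absorbed once the signal is nearly exhausted. Indeed, suppose that
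$\|v^n\|_{2N}\le\alpha$. Then H\"older's inequality, \eqref{poin} and \eqref{Dlow} give
\begin{equation}\label{abs}
C_*\|e_q\|^2\le C_*\|p\|_{2N}^2\|\eta\|_{2^\sharp}^2\le C\alpha\cD.
\end{equation}
We now fix $\alpha\le\alpha_0$ such that $C\alpha\le1/2$ in \eqref{abs}. By \eqref{UVQ} there is
$T_*$ such that $\|V^n\|_{2N}\le\alpha/2$ for $t_n\ge T_*$. Let $n_*$ be the first index with
$t_{n_*}\ge T_*$.

We have $\cR^0\le Ch^2$. For small $k$, \eqref{rel}, \eqref{coer} and the discrete Gronwall lemma
give $\cR^n\le C\varepsilon^2$ for $n\le n_*$. Since $|e_v|\le M$, it follows that
$\|e_v^{n_*}\|_{2N}\le C\varepsilon^{1/N}$. Thus $\|v^{n_*}\|_{2N}\le\alpha$ for small
$\varepsilon$. Testing the $v$-equation by $v^{2N-1}$ shows that $\|v^n\|_{2N}$ is nonincreasing.
Hence \eqref{abs} holds for all $n\ge n_*$, and
\[
\delta_t\cR^n\le Ce^{-\beta t_n}(\cR^n+\varepsilon^2)\qquad(n>n_*).
\]
As $k\sum_{n\ge1}e^{-\beta t_n}\le1/\beta$, the Gronwall lemma gives $\cR^n\le C\varepsilon^2$ for
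every $n$.

By \eqref{coer}, $\|e_v\|+\|e_q\|\le C\varepsilon$. Let $s'=\min(s,2)$. Since
$|e_u|\le|\he|+u\mathbf 1_{\{u>A\}}$, we also get
$\|e_u\|_{s'}\le C\varepsilon+C\varepsilon^{2/s'}\le C\varepsilon$. The functions $(U^n,V^n,Q^n)$
differ from the exact solution by $O(h)$, uniformly in $n$. This completes the proof. \qed

\section{Conclusion}

The scheme \eqref{FV} has the four properties asked for in \cite{GC}, in any dimension and for
every $s\ge1$. The same structure yields an error estimate which is unconditional and uniform in
time. Two choices make this possible. The unknowns $v$ and $q$ are diffused by the same matrix,
and the same mobility appears in the chemotaxis and consumption terms.

Some questions are not settled here. We use the convexity of $\Omega$ to give $\cB$ a sign, whereas
the time discrete scheme of \cite{GC} also covers regular nonconvex domains. In a polytope we prove
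only convergence along subsequences. A rate there would have to take the singularities at edges
and corners into account. We have not proved that the solution of \eqref{FV} is unique, although
all our results hold for every solution. It would also be of interest to extend the method to
higher order and to chemotaxis-fluid systems.

\end{document}
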